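\documentclass[paper=a4,fontsize=10pt,DIV=12,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\addtokomafont{sectioning}{\rmfamily}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\miniheading}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\FPT}{\textsf{\upshape FPT}}
\newcommand{\wone}{\textsf{\upshape W[1]}}
\newcommand{\mini}{\textsf{\upshape MINI[1]}}
\newcommand{\kbase}{\textsc{$k$-Base-Size}}
\newcommand{\krigid}{\textsc{$k$-Rigid}}

\title{W[1]-Hardness and Approximability of\\ Fixing Number and Base Size}
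\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the base size $b(G)$ of a permutation group $G$ given by generators,
and the fixing number of a graph, which is the base size of its automorphism
group.
\begin{enumerate}
\item Arvind, Fuhlbr\"uck, K\"obler, Kuhnert and Rattan proved that both
problems are \mini-hard when parameterized by the solution size. We show that
they are \wone-hard, which answers a question of Arvind from 2013. Moreover, it
is \wone-hard to approximate them within any constant factor below~$2$. This
holds already for elementary abelian $2$-groups, and for uncolored graphs with
such automorphism groups.
\item For $p$-groups the approximation ratio need not depend on the degree. We
give a polynomial-time algorithm that finds a base of size at most
$\lceil b\ln b\rceil+\omega b$, where $b=b(G)$ and $\omega$ is the number of
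primes dividing~$|G|$. The term $b\ln b$ cannot be reduced by a constant factor,
even for $2$-groups, unless 3SAT formulas of size $\nu$ can be decided in time
$2^{O(\nu^{1-\theta})}$ for some $\theta>0$.
\end{enumerate}
\end{abstract}

\section{Introduction}

Let $G\le\Sym(\Omega)$ be a permutation group of degree $n=|\Omega|$. For
$B\subseteq\Omega$, let $G_{[B]}$ consist of the elements of $G$ that fix every
point of~$B$. We call $B$ a \emph{base} if $G_{[B]}$ is trivial, and write $b(G)$
for the least size of a base. If $X$ is a graph, possibly with colored vertices,
the bases of $\Aut(X)$ are the \emph{fixing sets} of~$X$, and $b(\Aut(X))$ is its
\emph{fixing number}. These notions give rise to two parameterized problems.

\begin{problem}\kbase
\begin{description}[nosep,font=\normalfont\itshape]
\item[Input:] Generators of a permutation group $G$, and an integer $k$
\item[Parameter:] $k$
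\item[Question:] Is $b(G)\le k$?
\end{description}
\end{problem}

\begin{problem}\krigid
\begin{description}[nosep,font=\normalfont\itshape]
\item[Input:] A graph $X$ and an integer $k$
\item[Parameter:] $k$
\item[Question:] Is the fixing number of $X$ at most $k$?
\end{description}
\end{problem}

Blaha~\cite{Blaha} proved that computing $b(G)$ is \textsf{NP}-hard and that the
greedy algorithm has approximation ratio $O(\log\log n)$. Arvind~\cite{Arv13}
gave FPT algorithms for \kbase{} on cyclic groups and on groups with bounded
orbits, and asked whether the general problem is in \FPT{} or is \wone-hard.
Arvind, Fuhlbr\"uck, K\"obler, Kuhnert and Rattan~\cite{AFKKR} then showed that
both problems are hard for the subclass \mini{} of \wone. To our knowledge, this
has remained the best parameterized lower bound.

The difference between these two classes has recently become important. The
equality $\mini=\FPT$ is equivalent to the existence of an (effectively)
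subexponential algorithm for 3SAT~\cite{DEFPR,FG}, and a refutation of the
Exponential Time Hypothesis (ETH) has been announced; see the accounts
in~\cite{SH,LZ}. We make no use of that announcement, but in its light
\mini-hardness may no longer be evidence of intractability.

We show that \kbase{} and \krigid{} are \wone-hard; see
Section~\ref{sec:exact}. Our main result, Theorem~\ref{th:gap}, is that for every
$\eps>0$ it is \wone-hard even to distinguish optimum at most $k$ from optimum
greater than $(2-\eps)k$. As in~\cite{AFKKR}, the groups involved are elementary
abelian $2$-groups. Our graphs are uncolored.

\miniheading{Covering with small sets.}
Like the reduction in~\cite{AFKKR}, ours pass through \textsc{Set Cover}, where a
set of size $s$ turns into an orbit of size $2^{\Theta(s)}$. An FPT reduction
from instances of size $N$ can therefore only afford sets of size
$c\log N+f(k)$, with $c$ \emph{independent of the parameter}. The known gap
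reductions for parameterized \textsc{Set Cover}~\cite{KLM,Lin19,GR,LZ} reach much
larger gaps than~$2$, but give no such bound. For example, the small-universe
theorem of Lin and Zheng~\cite{LZ} allows $\rho\log N$ elements with
$\rho\ge k^{\Omega(k^2)}$, which only bounds the degree of the group by
$N^{O(\rho)}$.

Our gap reduction borrows two ideas. One is to encode a clique by a linear
function and to recover it from slopes, as in Lin's hardness proof for
approximating \textsc{Clique}~\cite{Lin21}. The other is the partition systems of
Lund and Yannakakis~\cite{LY} and Feige~\cite{Feige}, derandomized by hashing in
the manner of Naor, Schulman and Srinivasan~\cite{NSS}. A partition system with
sets this small tolerates a small fraction of violated constraints. We add a
second, exactly balanced, system of partitions that makes even one violated
constraint expensive. No PCP theorem is needed for this.

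\miniheading{Approximation in terms of the base size.}
The large gaps known for \textsc{Set Cover} cannot carry over to $p$-groups. In
Section~\ref{sec:alg} we approximate $b=b(G)$ for such groups within a factor
$\ln b+O(1)$ in polynomial time. This improves on the $\ln\ln n$ guarantee of the
greedy algorithm, shown in~\cite{AFKKR} to be optimal as a function of~$n$,
whenever $b\le(\log n)^\alpha$ for a constant $\alpha<1$. We also show that
$\ln b$ is the right ratio for polynomial-time algorithms in this range. That
bound assumes that 3SAT has no $2^{O(\nu^{1-\theta})}$ time algorithm for any
$\theta>0$, a weakening of ETH that remains in use~\cite{SH}.

Two questions are left open. For FPT algorithms on $p$-groups, we only locate
the best ratio between $2$ and $\ln b+O(1)$. For arbitrary groups, we do not know
whether any ratio depending on $b$ alone can be achieved.

\section{The number of fixed vertices as parameter}\label{sec:exact}

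In this section we prove that the exact problems are \wone-hard. Logarithms
written $\log$ are binary. For a family $\cS$ of sets with union $U$, let
$\tau(\cS)$ be the least number of its members that cover~$U$. The next lemma is
the construction of~\cite[Section~2]{AFKKR}, with an extra step that removes the
colors.

\begin{lemma}\label{lem:transfer}
Given a family $\cS$ of $M$ sets of size at most $s$, we can compute in time
$(M2^s)^{O(1)}$ generators of an elementary abelian $2$-group $G$ and an uncolored
graph $X$ with $\Aut(X)\cong G$, such that $b(G)$ and the fixing number of $X$
both equal $\tau(\cS)$.
\end{lemma}

\begin{proof}
Discard empty sets and duplicate every element, so that all sets have at least
two elements. Let $G=\F_2^U$ act on $\Omega=\bigsqcup_{S\in\cS}\F_2^S$, where a
vector acts on $\F_2^S$ by adding its restriction to~$S$. The stabilizer of any
point of $\F_2^S$ consists of the vectors that vanish on~$S$. Thus the action is
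faithful, and a set of points is a base exactly when the corresponding members
of $\cS$ cover~$U$.

Form a colored graph $X_0$ whose color classes are the sets $\F_2^S$ and a pair
$\{a_j^0,a_j^1\}$ for each $j\in U$. Join $v\in\F_2^S$ to $a_j^{v_j}$ for all
$j\in S$. Each such $v$ is determined within its class by its neighbors, so an
automorphism is determined by the pairs it swaps. Every vector of $G$ induces an
automorphism, and hence $\Aut(X_0)\cong G$. Fixing a point of $\F_2^S$ also fixes
$a_j^0$ and $a_j^1$ for $j\in S$. So some minimum fixing set lies in $\Omega$, and
the fixing number of $X_0$ is $b(G)$.

Now number the color classes $1,2,\dots$, attach a pendant path of length $c$ to
every vertex of class~$c$, and forget the colors. Call the result~$X$. Since
$X_0$ has minimum degree at least~$2$, it is the $2$-core of~$X$. Automorphisms of
$X$ therefore preserve $X_0$ and the path lengths, and restriction gives an
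isomorphism $\Aut(X)\to\Aut(X_0)$. A vertex on a pendant path has the same
stabilizer as the root of the path, so the fixing number is unchanged.
\end{proof}

We reduce from the following \wone-complete problem~\cite{FHRV}.

\begin{problem}\textsc{Multicolored Clique}
\begin{description}[nosep,font=\normalfont\itshape]
\item[Input:] A graph on $N$ vertices, partitioned into $V_1,\dots,V_\kappa$ with
$\kappa\ge3$
\item[Parameter:] $\kappa$
\item[Question:] Are there pairwise adjacent vertices
$v_1\in V_1,\dots,v_\kappa\in V_\kappa$?
\end{description}
\end{problem}

\begin{theorem}\label{th:exact}
\kbase{} and \krigid{} are \wone-hard, even for elementary abelian $2$-groups and
for uncolored graphs with such automorphism groups.
\end{theorem}

\begin{proof}
We use the familiar bitwise equality test (see, e.g.,~\cite{Lin19}), arranged in
cycles to keep the sets small. Name the vertices by distinct strings of
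$\ell=\lceil\log N\rceil$ bits. For each $i$, let $\pi_i$ be a cyclic permutation
of $[\kappa]\setminus\{i\}$. The universe has an element $\{i,j\}$ for each pair of
parts, and elements $(i,j,t,\beta)$ for $i\ne j$, $t\in[\ell]$ and
$\beta\in\{0,1\}$. An edge between $u\in V_i$ and $v\in V_j$ yields the set
consisting of $\{i,j\}$ and, for all $t\in[\ell]$,
\[
(i,j,t,u_t),\quad (i,\pi_i(j),t,1-u_t),\quad (j,i,t,v_t),\quad (j,\pi_j(i),t,1-v_t).
\]
A cover by $k=\binom\kappa2$ sets must use exactly one edge for each pair of
parts. Such a selection covers all elements $(i,\pi_i(j),t,\beta)$ with given $i$
and $j$ if and only if its edges for $\{i,j\}$ and $\{i,\pi_i(j)\}$ have the same
endpoint in~$V_i$. Hence the covers of size $k$ correspond to the multicolored
cliques. If the sets do not cover the universe at all, we output a fixed negative
instance. Otherwise we apply Lemma~\ref{lem:transfer}, which takes polynomial
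time because every set has $4\ell+1$ elements.
\end{proof}

\section{Approximating the number of fixed vertices}\label{sec:gap}

The instances above have no useful gap, since a missing edge can be made up for
with a few extra sets. In this section we make such a repair almost as expensive
as the whole solution.

\begin{theorem}\label{th:gap}
For every constant $0<\eps<1$, it is \wone-hard with parameter $k$ to distinguish
$b(G)\le k$ from $b(G)>(2-\eps)k$, even for elementary abelian $2$-groups. The same
holds for the fixing number of uncolored graphs with such automorphism groups.
\end{theorem}

We may take $\eps$ rational. We write $O_\kappa(1)$ for a quantity bounded by a
computable function of $\kappa$ and~$\eps$. The theorem will follow from
Lemma~\ref{lem:transfer} and the next lemma.

\begin{lemma}\label{lem:gap}
There are a constant $c_\eps$ and a deterministic algorithm that, in time
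$O_\kappa(1)\cdot N^{c_\eps}$, maps an instance of \textsc{Multicolored Clique} to
a number $k=O_\kappa(1)$ and a family $\cS$ of subsets of a universe $U$ with the
following properties.
\begin{enumerate}[label=\upshape(\alph*),nosep]
\item Every set in $\cS$ has at most $c_\eps\log N+O_\kappa(1)$ elements.
\item If there is a multicolored clique, then $k$ sets cover $U$.
\item If at most $(2-\eps)k$ sets cover $U$, then there is a multicolored clique.
\end{enumerate}
\end{lemma}

We will hash with linear codes, obtained by a standard greedy argument.

\begin{lemma}\label{lem:hash}
Let $A\ne0$ be a finite vector space over $\F_Q$, and let $0<\eta<1$ satisfy
$\log Q\ge2/\eta$. Put $L=\lceil 2\log|A|/(\eta\log Q)\rceil$. In time $|A|^{O(1)}$
we can find $L$ linear maps $A\to\F_Q$ such that any two distinct vectors have the
same image under at most $\eta L$ of them.
\end{lemma}

\begin{proof}
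Choose the maps one at a time. Let $m(v)$ count the chosen maps that vanish
on~$v$, and let $\Phi=\sum_{v\ne0}Q^{m(v)}$. Adding a uniformly random linear map
multiplies $\Phi$ by $(1-1/Q)+1<2$ in expectation. By trying all $|A|$ linear maps
we find one that at most doubles~$\Phi$. In the end $Q^{m(v)}\le|A|2^L$ for every
$v\ne0$, so $m(v)\le(L+\log|A|)/\log Q\le\eta L$.
\end{proof}

\subsection{The set system}

A clique $v_1,\dots,v_\kappa$ will be represented by the function
$r\mapsto\sum_i r_iv_i$ on a grid, and each set will describe this function on one
axis-parallel plane. The universe has two parts. The first forces the planes
through a typical point to agree on a value, apart from a small fraction of them.
The second ensures that, if one plane through the point does not support this
value, then nearly twice the intended number of sets must pass through the point.

\miniheading{Parameters.}
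Let $D=\binom\kappa2$. In this order, choose the least integer $q$ and the least
power of two $Q$ with
\[
q>\frac{8\kappa}{\eps}\Bigl(\frac{16D}{\eps}\Bigr)^{D},\qquad
\log Q\ge\frac{16q^2D^2}{\eps},
\]
and set
\[
z=D^{Q-2},\qquad Z=Dz,\qquad k=q^{\kappa-2}Z.
\]
Let $Q'$ be the least power of two with $Q'\ge k$ and $\log Q'\ge400/\eps$. All
these numbers are $O_\kappa(1)$, and $Q'\ge q$. Let $h$ be the least positive
common multiple of $\log Q$ and $\log Q'$ with $2^h\ge N$. Take an
$\F_{Q'}$-vector space $A$ of size $2^h$, so that $|A|=O_\kappa(1)\cdot N$, and
identify the vertices of the input graph with distinct elements of~$A$.

\miniheading{Planes, slots and labels.}
Fix $\Gamma\subseteq\F_{Q'}$ with $|\Gamma|=q$. The elements of $R=\Gamma^\kappa$ are
called \emph{points}. A \emph{direction} is a pair $\{i,j\}\subseteq[\kappa]$ with
$i\ne j$, and we identify the $D$ directions with the elements of~$\Z_D$. A
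\emph{plane} of direction $\{i,j\}$ is a set of $q^2$ points obtained by fixing all
coordinates except $i$ and~$j$. A \emph{slot} is a pair $\sigma=(P,y)$, where $P$ is
a plane and $y\in[z]$. It has the direction of~$P$ and \emph{passes through} the
points of~$P$. There are $k$ slots, and $Z$ of them pass through each point.

A \emph{label} for a slot on a plane $P$ of direction $\{i,j\}$ is a function
$f\colon P\to A$ of the form
\begin{equation}\label{eq:label}
f(r)=a+r_iu_i+r_ju_j,\qquad
\text{where $a\in A$, and $u_i\in V_i$ and $u_j\in V_j$ are adjacent.}
\end{equation}
The family $\cS$ has one set $S(\sigma,f)$ for each slot $\sigma$ and label~$f$.
There are at most $k|A|N^2$ of these. If $\sigma$ passes through $r$, we say that
$(\sigma,f)$ passes through $r$ and \emph{takes the value} $f(r)$ there.

\miniheading{The first part of the universe.}
We begin with a gadget whose size does not depend on~$N$. A \emph{short label} for
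a slot on a plane $P$ of direction $\{i,j\}$ is a function
$\varphi\colon P\to\F_{Q'}$ of the form $r\mapsto c_0+c_1r_i+c_2r_j$ with
$c_0,c_1,c_2\in\F_{Q'}$. A \emph{test} is a pair $(r,g)$, where $r$ is a point and
$g$ maps $\F_{Q'}$ to the slots through~$r$. The pair $(\sigma,\varphi)$
\emph{catches} this test if $\sigma$ passes through $r$ and $g(\varphi(r))=\sigma$.

Consider a sequence of slots with short labels, with repetitions allowed. A point
$r$ is \emph{scattered} for this sequence if at most $2Z$ members pass through $r$
and each element of $\F_{Q'}$ is taken at $r$ by fewer than $(1-\eps/8)Z$ of them.

\begin{claim}\label{cl:tests}
There are an integer $C$, depending only on $\eps$, and a list $\mathcal T$ of
tests such that
\begin{enumerate}[label=(\roman*),nosep]
\item each pair $(\sigma,\varphi)$ catches at most $2C\log Q'$ tests of
$\mathcal T$, and
\item if a sequence of at most $2k$ pairs catches all tests of $\mathcal T$, then
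less than an $\eps/16$ fraction of the points are scattered for it.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\rho=(\eps/16)e^{-16/\eps}$ and $C=\lceil11/\rho\rceil\ge15$. Draw $Ck\log Q'$
tests independently, with $r$ and $g$ uniform.

A fixed pair catches a random test with probability $q^2/(q^\kappa Z)=1/k$. By
the Chernoff bound, it violates~(i) with probability at most
$e^{-(C/3)\log Q'}\le(Q')^{-5}$. There are $k(Q')^3\le(Q')^4$ pairs, so (i) fails with
probability at most $1/Q'$.

Now fix a sequence for which at least an $\eps/16$ fraction of the points are
scattered, and let $r$ be one of them. For $c\in\F_{Q'}$, let $x_cZ$ be the number
of distinct slots that occur in a member taking the value $c$ at~$r$. Then
$x_c<1-\eps/8$ and $\sum_cx_c\le2$. For a random $g$, no member catches $(r,g)$ with
probability
\[
\prod_c(1-x_c)\ \ge\ \exp\Bigl(-\sum_c\frac{x_c}{1-x_c}\Bigr)\ \ge\ e^{-16/\eps}.
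\]
So the sequence misses a random test with probability at least $\rho$, and it
catches all of $\mathcal T$ with probability at most
$e^{-\rho Ck\log Q'}\le(Q')^{-11k}$. There are at most
$((Q')^4+1)^{2k}\le(Q')^{10k}$ sequences. Hence (ii) also fails with probability at
most $1/Q'$, and a suitable list exists.
\end{proof}

We find $\mathcal T$ by exhaustive search in time $O_\kappa(1)$.
Lemma~\ref{lem:hash}, with $\eta=\eps/200$, gives $\F_{Q'}$-linear maps
$\lambda_1,\dots,\lambda_{L_1}\colon A\to\F_{Q'}$. By linearity, $\lambda_t\circ f$ is a
short label whenever $f$ is a label. The first part of the universe is
$U_1=[L_1]\times\mathcal T$, and we put
\[
(t,T)\in S(\sigma,f)\quad\Longleftrightarrow\quad
(\sigma,\lambda_t\circ f)\text{ catches }T.
\]
By Claim~\ref{cl:tests}(i),
\begin{equation}\label{eq:size1}
|S(\sigma,f)\cap U_1|\le L_1\cdot2C\log Q'\le\frac{800C}{\eps}\log|A|+2C\log Q'.
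\end{equation}

\miniheading{The second part of the universe.}
Since $|A|$ is a power of $Q$, the set $A$ can also be given the structure of an
$\F_Q$-vector space. Lemma~\ref{lem:hash}, with $\eta=\eps/(8D)$, then gives maps
$\mu_1,\dots,\mu_{L_2}\colon A\to\F_Q$. We will use only their collision bound.

Let $W$ be the additive group of all functions $w\colon\F_Q\to\Z_D$. For $c\in\F_Q$,
consider the function that is $0$ at $c$ and $1$ everywhere else. It generates a
subgroup of order~$D$, whose cosets we call \emph{$c$-blocks}. They have the
following balance property:
\begin{quote}
As $w$ runs through a $c$-block, $w(c)$ is constant, whereas for each $c'\ne c$
the entry $w(c')$ takes every value in $\Z_D$ exactly once.
\end{quote}
For $\delta\in\Z_D$ there are $D^{Q-2}=z$ blocks among the $c$-blocks on which
$w(c)=\delta$. Name them $B(c,\delta,1),\dots,B(c,\delta,z)$.

The second part of the universe is $U_2=R\times[L_2]\times W$. For a slot
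$\sigma=(P,y)$ of direction $\delta$, we put
\[
(r,t,w)\in S(\sigma,f)\quad\Longleftrightarrow\quad
r\in P\ \text{ and }\ w\in B\bigl(\mu_t(f(r)),\delta,y\bigr).
\]
The block size $D$ does not grow with $Q$, while $L_2$ shrinks as $Q$ grows. Our
choice of $Q$ gives $L_2\le\log|A|/(q^2D)+1$, and therefore
\begin{equation}\label{eq:size2}
|S(\sigma,f)\cap U_2|=q^2L_2D\le\log|A|+q^2D.
\end{equation}
This completes the definition of $U=U_1\sqcup U_2$ and of $\cS$.

\subsection{Covers and cliques}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
The construction takes time $O_\kappa(1)\cdot N^{O(1)}$. Property~(a) follows from
\eqref{eq:size1} and~\eqref{eq:size2}, because $C$ depends only on $\eps$ and
$\log|A|\le\log N+O_\kappa(1)$.

For (b), let $v_1,\dots,v_\kappa$ be a multicolored clique and let
$F(r)=\sum_ir_iv_i$. The restriction of $F$ to any plane has the
form~\eqref{eq:label}. Give each of the $k$ slots this restriction as its label.
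An element $(t,(r,g))\in U_1$ is covered by the slot $g(\lambda_t(F(r)))$. For
$(r,t,w)\in U_2$, put $c=\mu_t(F(r))$ and $\delta=w(c)$. Then $w\in B(c,\delta,y)$ for
some $y$, and the element is covered by the slot $(P,y)$, where $P$ is the plane of
direction $\delta$ through~$r$.

For (c), let $\cC$ be a collection of at most $(2-\eps)k$ pairs $(\sigma,f)$ whose
sets cover~$U$. Call a point $r$ \emph{light} if at most $(2-\eps/2)Z$ members of
$\cC$ pass through it. Call it \emph{good} if it is light and some value is taken
at $r$ by at least $(1-\eps/4)Z$ members. For each good point, fix such a value
$a(r)\in A$.

\begin{claim}\label{cl:good}
At least an $\eps/8$ fraction of the points are good.
\end{claim}

On average $|\cC|Z/k\le(2-\eps)Z$ members pass through a point. By Markov's
inequality, at least an $\eps/4$ fraction of the points are light. For each
$t\in[L_1]$, replacing every label $f$ in $\cC$ by $\lambda_t\circ f$ gives a sequence
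that catches all of~$\mathcal T$. By Claim~\ref{cl:tests}(ii), less than an
$\eps/16$ fraction of the points are scattered for this sequence. Hence less than
an $\eps/8$ fraction are scattered for at least half of the indices~$t$. It
suffices to show that every light point $r$ outside this exceptional set is good.

Suppose that $r$ is not good. Count the triples consisting of an index $t$ and an
ordered pair of members whose values at $r$ are distinct but have the same image
under~$\lambda_t$. The collision bound shows that there are at most
\[
(2Z)^2\cdot\frac{\eps}{200}L_1=\frac{\eps}{50}Z^2L_1
\]
such triples. On the other hand, for more than half of the indices $t$ there are
at least $(1-\eps/8)Z$ members whose values at $r$ have a common image
under~$\lambda_t$. Each value is taken by fewer than $(1-\eps/4)Z$ members, so each of
these members differs at $r$ from more than $\eps Z/8$ of the others. This gives at
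least
\[
\frac{L_1}{2}\Bigl(1-\frac\eps8\Bigr)\frac{\eps}{8}Z^2\ge\frac{\eps}{32}Z^2L_1
\]
triples. The contradiction proves the claim.

\begin{claim}\label{cl:direction}
For every good point $r$ and every direction $\delta$, at least $\eps z/8$ members
of $\cC$ have direction $\delta$ and take the value $a(r)$ at~$r$.
\end{claim}

Write $a=a(r)$, and consider
\[
E=\{(r,t,w)\in U_2\mid t\in[L_2],\ w(\mu_t(a))=\delta\}.
\]
This set has $L_2D^{Q-1}=L_2Z$ elements, and only members through $r$ can cover
any of them. There are three kinds of such members $(\sigma,f)$.
\begin{itemize}
\item If $f(r)=a$ and $\sigma$ has direction $\delta$, the member covers $L_2D$
elements of~$E$.
\item If $f(r)=a$ and $\sigma$ has another direction, it covers none.
\item If $f(r)\ne a$, then by the balance property it covers exactly one element
for each $t$ with $\mu_t(f(r))\ne\mu_t(a)$. There are at most $\eps L_2/(8D)$ other
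indices $t$, and for each of them it covers at most $D$ elements. In total it
covers at most $(1+\eps/8)L_2$ elements of~$E$.
\end{itemize}
As $r$ is good, there are at most $(2-\eps/2)Z-(1-\eps/4)Z=(1-\eps/4)Z$ members of
the third kind. Together they cover at most $(1-\eps/8)L_2Z$ elements of~$E$. The
remaining elements need at least $(\eps/8)Z/D=\eps z/8$ members of the first kind,
as claimed.

\medskip
We can now extract a clique. For each plane $P$ that carries a member of $\cC$,
choose one such member uniformly and independently, and let $f_P$ be its label.
A plane through a good point $r$ carries at most $2Z=2Dz$ members. So
Claim~\ref{cl:direction} gives $f_P(r)=a(r)$ with probability at least
$\eps/(16D)$. Let $Y$ be the set of good points at which this equality holds for
all $D$ planes through the point. By Claim~\ref{cl:good} and the choice of $q$,
\[
\mathbb E\,|Y|\ \ge\ \frac\eps8\Bigl(\frac{\eps}{16D}\Bigr)^{D}q^\kappa\ >\ \kappa q^{\kappa-1}.
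\]
Fix a choice with $|Y|>\kappa q^{\kappa-1}$. The grid has $\kappa q^{\kappa-1}$
axis-parallel lines, so at most that many points of $Y$ are alone in $Y$ on one of
these lines. Hence there is an $r\in Y$ such that, for every $i\in[\kappa]$, some
$r^{(i)}\in Y$ differs from $r$ exactly in coordinate~$i$. Define
\[
v_i=\bigl(r^{(i)}_i-r_i\bigr)^{-1}\bigl(a(r^{(i)})-a(r)\bigr)\in A .
\]
For $i\ne j$, let $P$ be the plane of direction $\{i,j\}$ through~$r$. It contains
$r$, $r^{(i)}$ and $r^{(j)}$, and $f_P$ agrees with $a(\cdot)$ at these three points.
Writing $f_P$ in the form~\eqref{eq:label}, we get $u_i=v_i$ and $u_j=v_j$. Thus
$v_i\in V_i$ and $v_j\in V_j$ are adjacent, and $v_1,\dots,v_\kappa$ is a multicolored
clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Apply Lemma~\ref{lem:gap}. If the union of $\cS$ is not $U$, there is no clique,
and we output a fixed instance with $k=1$ and optimum~$2$. Otherwise we apply
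Lemma~\ref{lem:transfer}. By property~(a), this takes time
$O_\kappa(1)\cdot N^{O(c_\eps)}$. By (b) and~(c), the optimum is at most $k$ if there
is a clique, and greater than $(2-\eps)k$ if there is none.
\end{proof}

\section{Groups whose order has few prime divisors}\label{sec:alg}

In this section we give an approximation algorithm whose ratio does not depend
on the degree, and then show that its leading term is optimal. The algorithm also
applies to the fixing number of a graph whenever generators of its automorphism
group are available.

\begin{theorem}\label{th:alg}
Let $G\ne1$ be a permutation group given by generators, let $b=b(G)$, and let
$\omega$ be the number of distinct primes dividing~$|G|$. A base for $G$ of size at
most $\lceil b\ln b\rceil+\omega b$ can be computed in polynomial time.
\end{theorem}

The plan is to run Blaha's greedy algorithm until the group is small and to finish
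with an exact method. For \textsc{Set Cover} this plan is known~\cite{CKW,LZ}, and
the exact step is dynamic programming over subsets. Its direct analogue is too
slow here, because a group of order $n$ can have $n^{\Theta(\log n)}$ subgroups. We
instead keep only a linearly independent family of partial solutions, a device
familiar from equivalence testing of automata~\cite{Tzeng} and from the rank-based
approach to dynamic programming~\cite{BCKN}.

\begin{lemma}\label{lem:prime}
Given $H\le\Sym(\Omega)$ and a prime $p$ dividing $|H|$, we can find a smallest set
$B\subseteq\Omega$ with $p\nmid|H_{[B]}|$ in time polynomial in $|H|$ and the input
size. In particular, a minimum base of a $p$-group can be found within this time.
\end{lemma}

\begin{proof}
List the elements of $H$. For $B\subseteq\Omega$, let $\chi_B\in\F_p^H$ be the
indicator vector of $H_{[B]}$, and let $W_i$ be the span of all $\chi_B$ with
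$|B|\le i$. We compute families $\mathcal B_i$ of sets of size at most $i$ whose
vectors form a basis of~$W_i$, starting with $\mathcal B_0=\{\emptyset\}$.

The vector $\chi_{B\cup\{x\}}$ is the coordinatewise product of $\chi_B$ and
$\chi_{\{x\}}$, and multiplication by $\chi_{\{x\}}$ is a linear map. So $W_{i+1}$ is
spanned by the vectors $\chi_B$ and $\chi_{B\cup\{x\}}$ with $B\in\mathcal B_i$ and
$x\in\Omega$. Gaussian elimination selects $\mathcal B_{i+1}$ from these sets, and
$|\mathcal B_{i+1}|\le|H|$.

The sum of the coordinates is a linear functional on $\F_p^H$, and its value on
$\chi_B$ is $|H_{[B]}|\bmod p$. It is nonzero somewhere on $W_i$ if and only if it is
nonzero on a basis vector. Thus, if any set of size at most $i$ has a stabilizer of
order prime to $p$, then some member of $\mathcal B_i$ does. We output such a member
for the least possible $i$, which is at most~$|\Omega|$.
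\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alg}]
Orbits, orders and point stabilizers can be computed in polynomial
time~\cite{Seress}. The algorithm has two steps.
\begin{enumerate}
\item Start with $B_0=\emptyset$ and $H=G$. While $|H|>n$, add to $B_0$ a point from
a largest orbit of $H$, and replace $H$ by the stabilizer of this point in~$H$.
\item For each prime $p$ dividing $|H|$, use Lemma~\ref{lem:prime} to find a
smallest set $B_p$ with $p\nmid|H_{[B_p]}|$. Output $B_0\cup\bigcup_pB_p$.
\end{enumerate}
The second step takes polynomial time because $|H|\le n$. The order of the
pointwise stabilizer of the output divides $|H|$ and every $|H_{[B_p]}|$. It is
therefore~$1$, and the output is a base.

A minimum base of $G$ is a base for each of its subgroups. This gives
$|B_p|\le b$. It also shows that, throughout Step~1, $H$ has an orbit of size at
least $|H|^{1/b}$. Each iteration therefore multiplies $\log|H|$ by at most $1-1/b$.
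Initially $\log|H|\le b\log n$, so $|H|\le n$ holds after at most
$\lceil b\ln b\rceil$ iterations.
\end{proof}

\subsection{Optimality of the ratio}

\begin{theorem}\label{th:tight}
Let $0<\eps,\alpha<1$. Suppose that a polynomial-time algorithm distinguishes
$b(G)\le k$ from $b(G)>(1-\eps)k\ln k$, for elementary abelian $2$-groups of degree
$n$ and all sufficiently large $k$ with $k\le(\log n)^\alpha$. Then, for some
$\theta>0$, 3SAT formulas of size $\nu$ can be decided in time
$2^{O(\nu^{1-\theta})}$.
\end{theorem}

The proof adapts the \textsc{Set Cover} reductions of Feige~\cite{Feige} and
Moshkovitz~\cite{Mos}. It uses them at nearly linear size, as Cygan, Halld\'orsson
and Kortsarz~\cite{CHK} do, and keeps track of the sizes of the sets.

A \emph{projection game} consists of a bipartite graph with sides $V_L$ and $V_R$,
alphabets $\Sigma_L$ and $\Sigma_R$, and a map $\pi_e\colon\Sigma_L\to\Sigma_R$ for each
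edge~$e$. A labeling of the vertices satisfies $e$ if $\pi_e$ maps the label of its
left endpoint to the label of its right endpoint. The \emph{value} of the game is
the largest fraction of edges that a labeling satisfies. We need the following
case of the theorem of Moshkovitz and Raz, in the biregular form stated
in~\cite{Mos}.

\begin{lemma}[\cite{MR}]\label{lem:mr}
A 3-CNF formula of size $\nu$ can be transformed in time $2^{(\log\nu)^{O(1)}}$ into a
projection game on a biregular graph with at most $\nu^{1+o(1)}$ edges, in which the
degrees, $\log|\Sigma_L|$ and $\log|\Sigma_R|$ are $(\log\nu)^{O(1)}$. The value is $1$
if the formula is satisfiable, and at most $(\log\nu)^{-3}$ otherwise.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:tight}]
Let $\nu$ be large, and take the game of Lemma~\ref{lem:mr}. By taking disjoint
copies if necessary, we may assume $\nu\le|V_L|\le\nu^{1+o(1)}$. Set
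\[
k=\lceil\nu^{\alpha/3}\rceil,\qquad d=1+\lceil8/\eps\rceil,\qquad
t=(1-\eps/4)\,d\ln k.
\]

Say that $h\colon\Sigma_R\to[d]$ \emph{avoids} a partial function from $\Sigma_R$ to
$[d]$ if the two differ on its entire domain. At most
$M=(d|\Sigma_R|+1)^t=2^{(\log\nu)^{O(1)}}$ partial functions have a domain of size at
most~$t$. A random $h$ avoids each of them with probability at least
\[
(1-1/d)^t\ge e^{-t/(d-1)}\ge k^{-(1-\eps/8)}.
\]
By the method of conditional expectations, we can repeatedly choose an $h$ that
avoids at least this fraction of those not yet avoided. In time
$2^{(\log\nu)^{O(1)}}$ we obtain a family $\mathcal H$ of size
$k^{1-\eps/8}(\log\nu)^{O(1)}$ in which each of these partial functions is avoided by
some member.

A \emph{star} is a tuple $(e_1,\dots,e_d)$ of edges with a common right endpoint,
with repetitions allowed. The universe consists of all pairs of a star and a
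function $h\in\mathcal H$. Divide $V_L$ into $k$ parts of size at most
$\lceil|V_L|/k\rceil$. For each part and each labeling $\ell$ of that part, form a
set. It contains $((e_1,\dots,e_d),h)$ if, for some $i$, the left endpoint $u$ of
$e_i$ lies in the part and $h(\pi_{e_i}(\ell(u)))=i$.

If the game has value $1$, the $k$ restrictions of a satisfying labeling give a
cover. Indeed, all edges of a star then project to one symbol $c$, and we can take
$i=h(c)$.

Conversely, suppose that at most $(1-\eps)k\ln k$ sets form a cover. Let
$\Lambda(u)$ be the set of labels they assign to $u\in V_L$. For large $\nu$, the
average size of $\Lambda(u)$ is at most $(1-\eps/2)\ln k$. Consider a uniformly
random star, with left endpoints $u_1,\dots,u_d$. By biregularity and Markov's
inequality, $\sum_i|\Lambda(u_i)|\le t$ with probability at least $\eps/4$. In that
event, two of the sets $\pi_{e_i}(\Lambda(u_i))$ must intersect. Otherwise, sending
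the symbols of the $i$th set to $i$ defines a partial function, and an
$h\in\mathcal H$ that avoids it yields an uncovered element. Consequently, with
probability at least $\eps/(4d^2)$, two independent random edges at a random right
vertex have lists of size at most $t$ whose projections intersect.

Now give each left vertex a random label from its list. Independently, let each
right vertex choose a random incident edge and a random label from the list of its
left endpoint, and take the projection of that label. Where a list is empty, use
any label. The expected fraction of satisfied edges is at least
$\eps/(4d^2t^2)>(\log\nu)^{-3}$, so the formula is satisfiable.

Each left vertex occurs in $(\log\nu)^{O(1)}$ stars. Hence each set has at most
\[
\lceil|V_L|/k\rceil\cdot|\mathcal H|\cdot(\log\nu)^{O(1)}\le\nu^{1-\alpha\eps/24+o(1)}
\]
elements, and there are at most $2^{\nu^{1-\alpha/3+o(1)}}$ sets. If their union is
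not the universe, the formula is unsatisfiable. Otherwise, put
$\theta=\alpha\eps/25$. Lemma~\ref{lem:transfer} produces in time
$2^{O(\nu^{1-\theta})}$ a group whose base size is at most $k$ if the formula is
satisfiable, and greater than $(1-\eps)k\ln k$ if it is not. Add fixed points until
its degree $n$ is at least $2^{\sqrt\nu}$, so that $k\le(\log n)^\alpha$. The assumed
algorithm now decides the formula in time $2^{O(\nu^{1-\theta})}$.
\end{proof}

\end{document}
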